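\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{ques}[theo]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}

\title[Nielsen realization for Dehn twists]{A sharp obstruction to Nielsen realization for Dehn twists on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno proved that the Dehn twist about a $(\pm2)$-sphere $S$ in a closed smooth 4-manifold $X$ is not realized by a smooth involution if $X$ is spin with non-zero signature.
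We show that it is enough to assume that $X\setminus S$ is spin and $|\sigma(X)|>2$.
For simply-connected $X$ this condition is optimal: whenever it fails, the twist becomes smoothly isotopic to a smooth involution after stabilization by $S^2\times S^2$.
We also solve the topological problem for simply-connected $X$.
Every Dehn twist is topologically isotopic to an involution, which can be taken locally linear unless $S$ is characteristic and $|\sigma(X)|>2$.
\end{abstract}

\maketitle

\section{Main results}
\label{sec: main}

A finite subgroup of $\pi_0(\Diff(X))$ is called {\it realizable in $\Diff(X)$} if it is the isomorphic image of a subgroup of $\Diff(X)$, and likewise for $\Homeo(X)$.
Deciding which subgroups are realizable is the {\it Nielsen realization problem}.
For closed oriented surfaces all of them are \cite{Ker}.
In dimension 4, a basic test case is the Dehn twist $T_S$ about a {\it $(\pm2)$-sphere} $S$, that is, a smoothly embedded 2-sphere with $[S]^2=\pm2$.
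Its mapping class has order 2 \cite{Sei}.
Generalizing a result of Farb and Looijenga \cite{FL} for $K3$, Konno proved:

\begin{theo}[{\cite[Theorem~1.1]{Kon}}]
\label{theo: Konno}
If $X$ is a closed oriented smooth spin 4-manifold with signature $\sigma(X)\neq0$, then no Dehn twist about a $(\pm2)$-sphere in $X$ is homotopic to a diffeomorphism of finite order.
\end{theo}

Arabadji and Baykur \cite{AB} extended this, under numerical conditions, to multi-twists and to manifolds with finite fundamental group and spin universal cover.
Lin and Sha \cite{LS} ruled out even homotopy coherent realizations on manifolds of $K3$ type.
Konno, Miyazawa and Taniguchi \cite{KMT} treated reflections in $(-1)$-spheres on certain non-spin manifolds.
In the other direction, Lee \cite{Lee} realized the homotopy classes of Dehn twists by involutions on del Pezzo surfaces.
The obstructions for Dehn twists in these papers need a spin universal cover and use Seiberg--Witten theory.

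This paper enlarges the class of obstructed Dehn twists and shows that, for simply-connected manifolds, the enlarged class is the right one.
Manifolds are connected, and involutions are different from the identity.

\begin{theo}
\label{theo: obstruction}
Let $X$ be a closed oriented smooth 4-manifold and $S\subset X$ a $(\pm2)$-sphere.
Suppose that $X\setminus S$ is spin and $|\sigma(X)|>2$.
Then $T_S$ is not homotopic to any smooth involution, so the group generated by $[T_S]$ is not realizable in $\Diff(X)$.
If $X$ itself is not spin, then $T_S$ is not even homotopic to a locally linear involution.
\end{theo}

There is no condition on $\pi_1(X)$.
The complement $X\setminus S$ is spin exactly when $X$ is spin or $S$ is {\it characteristic}, meaning dual to $w_2(X)$.
The first case is covered by Theorem~\ref{theo: Konno}, and the second is the new one.
It includes the twist about the difference of the two exceptional spheres in $Z\#2(-\CP^2)$, for every spin $Z$ with $\sigma(Z)\neq0$.

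Our second result is the converse.

\begin{theo}
\label{theo: sharp}
Let $X$ be a closed oriented simply-connected smooth 4-manifold and $S\subset X$ a $(\pm2)$-sphere.
The following are equivalent:
\begin{itemize}
\item[(i)] Either $X\setminus S$ is not spin, or $|\sigma(X)|\leq2$.
\item[(ii)] $T_S$ is homotopic to an involution that is smooth for some smooth structure on $X$.
\item[(iii)] For all large $n$, the group generated by $[T_S]$ is realizable in $\Diff(X\#nS^2\times S^2)$.
\end{itemize}
\end{theo}

The two obstructed cases behave differently in the topological category.

\begin{theo}
\label{theo: top}
Let $X$ and $S$ be as in Theorem~\ref{theo: sharp}.
Then $T_S$ is topologically isotopic to an involution, so the group generated by $[T_S]$ is realizable in $\Homeo(X)$.
The involution can be chosen locally linear if and only if $S$ is not characteristic or $|\sigma(X)|\leq2$.
\end{theo}

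Thus, for simply-connected $X$, the existence of an involution representing $T_S$ is decided as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & topological & locally linear & stably smooth\\ \hline
$X\setminus S$ non-spin, or $|\sigma(X)|\leq2$ & yes & yes & yes\\
$X$ spin, $\sigma(X)\neq0$ & yes & yes & no\\
$S$ characteristic, $|\sigma(X)|>2$ & yes & no & no
\end{tabular}
\end{center}
In particular, for these manifolds Theorem~\ref{theo: Konno} is a purely smooth phenomenon, already on $K3$.
Such a gap between the categories was found for other mapping classes in \cite{BK} and \cite[Theorem~1.2]{Kon}.

Theorem~\ref{theo: obstruction} concerns involutions, as the realization problem does, whereas Theorem~\ref{theo: Konno} excludes all finite orders.
We obtain this stronger conclusion in the characteristic case under an extra hypothesis, satisfied for instance by $K3\#2(-\CP^2)$.
We do not know whether that hypothesis can be dropped (see Section~\ref{sec: remarks}).

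\begin{theo}
\label{theo: finite order}
In the setting of Theorem~\ref{theo: obstruction}, suppose that $X$ is simply-connected, has $b_+(X)>1$, and has a non-zero Seiberg--Witten invariant.
Then $T_S$ is not homotopic to any diffeomorphism of finite order.
\end{theo}

The new case of Theorem~\ref{theo: obstruction} is a consequence of the following constraint, whose proof uses no gauge theory.

\begin{theo}
\label{theo: constraint}
Let $X$ be a closed oriented smooth 4-manifold.
Let $S_1,\dots,S_r$ $(r\geq0)$ be disjoint $(\pm2)$-spheres such that $\sum_i[S_i]$ is dual to $w_2(X)$, and set $s=\frac12\sum_i[S_i]^2$.
If $T_{S_1}\circ\cdots\circ T_{S_r}$ is homotopic to a locally linear involution, then
\begin{equation}
\label{eq: constraint}
|\sigma(X)+2s|\leq4r.
\end{equation}
\end{theo}

For $r=0$, this says that a spin 4-manifold of non-zero signature has no homotopically trivial locally linear involution.
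In the simply-connected case that is the theorem of Matumoto \cite{Mat} and Ruberman \cite{Rub}.
Our proof applies the $G$-signature theorem to a cover branched along the fixed surface.
This method goes back to Rokhlin \cite{Rok}, Hsiang--Szczarba \cite{HS} and Arnold \cite{Arn}, and the argument is close in spirit to Ruberman's.
To handle arbitrary fundamental groups we combine it with a passage to finite covers.

The paper is arranged as follows.
Section~\ref{sec: formulas} recalls standard formulas.
Section~\ref{sec: fixed surface} establishes an inequality for fixed surfaces, from which Theorems~\ref{theo: constraint} and~\ref{theo: obstruction} are derived in Section~\ref{sec: obstruction}.
The involutions of Theorems~\ref{theo: sharp} and~\ref{theo: top} are constructed in Sections~\ref{sec: sharp} and~\ref{sec: top}.
Theorem~\ref{theo: finite order} is proved in Section~\ref{sec: finite order}, and Section~\ref{sec: remarks} records what is left open.

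\section{Formulas for involutions and Dehn twists}
\label{sec: formulas}

Let $\iota$ be an orientation-preserving locally linear involution of a closed oriented 4-manifold $X$.
Its fixed-point set $\Fix(\iota)$ consists of finitely many isolated points and a closed surface $F$, the {\it fixed surface}, which may be empty, disconnected or non-orientable.
The surface $F$ has an equivariant normal bundle, by \cite[Section~9.3]{FQ} applied in the quotient.
Write $e(F)$ for its normal Euler number.
Let $L(\iota)$ be the Lefschetz number, and let $\Sign(\iota)$ be the signature of the invariant part of $H_2(X;\R)$ minus that of the anti-invariant part.
We have
\begin{align}
L(\iota)&=\chi(\Fix(\iota)),\label{eq: Lefschetz}\\
\Sign(\iota)&=e(F),\label{eq: signature}\\
x\cdot\iota_*x&=x\cdot[F]\qquad\text{for all }x\in H_2(X;\Z/2).\label{eq: Arnold}
\end{align}
The first is the Lefschetz formula for periodic maps.
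The second is the $G$-signature theorem, valid in this setting by \cite[Section~14B]{WallS}; see also \cite{Ed89}.
The third is Arnold's lemma \cite{Arn}: a generic surface representing $x$ meets its image once at each point where it crosses $F$, and $\iota$ pairs off the other intersection points.

The Dehn twist $T_S$ is supported in a tubular neighborhood of $S$, and it induces the identity on $\pi_1(X)$.
If $[S]^2=2\epsilon$, it acts on $H_2$, with integer or mod 2 coefficients, by $x\mapsto x-\epsilon(x\cdot[S])[S]$; see \cite{Sei,Kon}.
Hence the product $T$ of the twists about disjoint spheres $S_1,\dots,S_r$ satisfies
\begin{equation}
\label{eq: twist}
L(T)=\chi(X)-2r,\qquad \Sign(T)=\sigma(X)-2s,
\end{equation}
where $s=\frac12\sum_i[S_i]^2$.
For $x\in H_2(X;\Z/2)$ we also have
\begin{equation}
\label{eq: twist mod 2}
x\cdot T_*x=\langle w_2(X),x\rangle+\sum_i x\cdot[S_i].
\end{equation}

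\section{An inequality for the fixed surface}
\label{sec: fixed surface}

In this section $X,\iota,F$ are as in Section~\ref{sec: formulas}, with $F\neq\emptyset$, and we assume:
\begin{itemize}
\item[($*$)] For every finite connected covering $q:X'\to X$, there is an involution $\iota'$ of $X'$ covering $\iota$ with $\Fix(\iota')=q^{-1}(\Fix(\iota))$.
\end{itemize}
This is automatic if $X$ is simply-connected.
Since two lifts that agree at a point are equal, $\iota'$ is unique and $(X',\iota')$ again satisfies ($*$).

We use repeatedly that a union $B$ of components of $F$ is null-homologous mod 2 if and only if some class in $H^1(X\setminus B;\Z/2)$ is non-zero on every meridian of $B$.
For simply-connected $X$, the next lemma is due to Edmonds \cite{Ed89}.

\begin{lem}
\label{lem: relation}
If $B$ is a non-empty union of components of $F$ and $[B]=0$ in $H_2(X;\Z/2)$, then $B=\Fix(\iota)$.
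\end{lem}

\begin{proof}
Choose $\phi\in H^1(X\setminus B;\Z/2)$ non-zero on every meridian of $B$.
The class $\iota^*\phi-\phi$ vanishes on the meridians, so it extends to $u\in H^1(X;\Z/2)$.
By ($*$), we may pass to the cover of degree at most 2 on which $u$ vanishes, and so assume $\iota^*\phi=\phi$.

Then $\iota$ lifts to a homeomorphism $j$ of the connected double cover of $X\setminus B$ defined by $\phi$, and $j^2$ is a deck transformation.
A meridian circle of $B$ is rotated by $\iota$ through a half turn.
Its preimage is a single circle, which $j$ rotates through a quarter turn.
Thus $j^2\neq\id$.
If $\iota$ fixed a point outside $B$, then $j$ would permute the two points above it, forcing $j^2=\id$.
\end{proof}

\begin{prop}
\label{prop: inequality}
If $[F]=0$ in $H_2(X;\Z/2)$, then $\Fix(\iota)=F$ and
\[
\left|\sigma(X)-\tfrac12e(F)\right|\leq\chi(X)-\chi(F).
\]
\end{prop}

\begin{proof}
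The first assertion follows from Lemma~\ref{lem: relation}.
Set $G=\pi_1(X\setminus F)$ and choose $\psi:G\to\{\pm1\}$ sending every meridian to $-1$.
Let $M\to X$ be the corresponding double cover branched along $F$.
Write $H^k_-$ for the part of $H^k(M;\Q)$ on which the covering involution acts by $-1$.
Clearly $H^0_-=H^4_-=0$.

We claim that $H^1_-=0$.
Otherwise, since $H^1_-$ injects into the twisted cohomology $H^1(G;\Q_\psi)$, there is a cocycle $c:G\to\Q_\psi$ that is not a coboundary.
Then $a\cdot t=\psi(a)t+c(a)$ defines an action of $G$ on $\Q$ with no global fixed point.
Since $G$ is finitely generated, its image $D$ in the affine group is infinite dihedral.
The meridians act as reflections, so the normal subgroup $D'\subset D$ that they generate is infinite dihedral of index at most 2.

The preimage of $D'$ in $G$ contains all meridians.
It therefore defines an unbranched cover $X'\to X$ of degree at most 2.
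Let $F'$ be the preimage of $F$.
The group $\pi_1(X'\setminus F')$ maps onto $D'$, and $D'$ is generated by the images of the meridians of $F'$.
These images are reflections, and the abelianization of $D'$ is $(\Z/2)^2$, so they meet both conjugacy classes of reflections in $D'$.
Hence some homomorphism $D'\to\Z/2$ is non-zero on the meridians of some, but not all, components of $F'$.
The union of those components is null-homologous mod 2.
This contradicts Lemma~\ref{lem: relation} for $(X',\iota')$ and proves the claim.

By Poincar\'e duality $H^3_-=0$ as well, so
\[
\dim H^2_-=\chi(M)-\chi(X)=\chi(X)-\chi(F).
\]
The invariant part of $H^2(M;\Q)$ has signature $\sigma(X)$, and the branch surface in $M$ has normal Euler number $e(F)/2$.
By \eqref{eq: signature} for the covering involution, $H^2_-$ has signature $\sigma(X)-e(F)/2$.
The absolute value of a signature is at most the dimension.
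\end{proof}

\section{Proofs of Theorems~\ref{theo: constraint} and~\ref{theo: obstruction}}
\label{sec: obstruction}

\begin{proof}[Proof of Theorem~\ref{theo: constraint}]
Let $T$ be the product of the twists, and fix a homotopy from $T$ to a locally linear involution $\iota$.
We first reduce to the case where ($*$) holds.

Let $X'\to X$ be a finite connected cover of degree $d$.
The preimages of the $S_i$ are $dr$ disjoint spheres, and the product $T'$ of the twists about them covers $T$.
Lifting the homotopy, we obtain a homotopy from $T'$ to a homeomorphism $\iota'$ covering $\iota$.
The maps $T'$ commute with all morphisms between covers of $X$, including deck transformations.
By uniqueness of lifts, so do the maps $\iota'$.
The lifted spheres again represent $w_2$, and the numbers $\sigma,r,s$ are multiplied by $d$.

The square $\gamma=(\iota')^2$ is a deck transformation acting trivially on real cohomology.
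Suppose that $\gamma\neq\id$.
Then $\gamma$ moves each lifted sphere $S'$ off itself, so $[S']^2=[S']\cdot\gamma_*[S']=0$.
Hence $r=0$.
Moreover $\sigma(X')=\sigma(X'/\langle\gamma\rangle)$, and multiplicativity of the signature gives $\sigma(X')=0$.
Thus \eqref{eq: constraint} holds in this case.
We may therefore assume that every $\iota'$ is an involution.

The set $\Fix(\iota')$ is open and closed in the preimage of $\Fix(\iota)$.
If $X'$ is a regular cover, this set is also invariant under the deck group.
It is then the preimage of a union $A(X')$ of components of $\Fix(\iota)$, and $A(X')$ can only shrink on passing to a larger regular cover.
Choose $X'$ with $A(X')$ minimal.
Any finite cover $X''$ of $X'$ is dominated by a finite regular cover of $X$, and minimality shows that $\Fix(\iota'')$ is the full preimage of $\Fix(\iota')$.
Replacing $X$ by $X'$, we may assume ($*$).

By \eqref{eq: signature} and \eqref{eq: twist}, the fixed surface $F$ of $\iota$ has $e(F)=\sigma(X)-2s$.
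If $F=\emptyset$, then $|\sigma(X)+2s|=4|s|\leq4r$.
Suppose $F\neq\emptyset$.
The right-hand side of \eqref{eq: twist mod 2} vanishes by hypothesis, so \eqref{eq: Arnold} gives $[F]=0$ mod 2.
Proposition~\ref{prop: inequality} now shows that $\Fix(\iota)=F$, whence $\chi(F)=\chi(X)-2r$ by \eqref{eq: Lefschetz} and \eqref{eq: twist}.
The inequality in that proposition reads $|\sigma(X)/2+s|\leq2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: obstruction}]
If $X$ is spin, apply Theorem~\ref{theo: Konno}.
Otherwise $S$ is characteristic, because the kernel of $H^2(X;\Z/2)\to H^2(X\setminus S;\Z/2)$ is generated by the dual of $S$.
Write $[S]^2=2\epsilon$.
The Kervaire--Milnor theorem \cite{KM} for characteristic spheres gives
\begin{equation}
\label{eq: KM}
\sigma(X)\equiv2\epsilon\pmod{16}.
\end{equation}
If $T_S$ were homotopic to a locally linear involution, Theorem~\ref{theo: constraint} would give $|\sigma(X)+2\epsilon|\leq4$.
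Together with \eqref{eq: KM}, this forces $\sigma(X)=2\epsilon$, contrary to the assumption.
\end{proof}

\begin{rem}
Suppose that $S$ is characteristic, $b_1(X)=0$, and $\sigma(X)$ has the same sign as $[S]^2$.
Then smooth involutions can also be approached through the inequality for real spin$^c$ structures in \cite[Theorem~1.1]{KMT}.
That inequality gives no contradiction for the opposite sign, and it does not apply to locally linear involutions.
\end{rem}

\section{Proof of Theorem~\ref{theo: sharp}}
\label{sec: sharp}

In this section and the next, $X$ is simply-connected.
Reversing the orientation if necessary, we assume that $v=[S]$ has square $-2$.

\subsection{A normal form for the reflection}

Let $U$ be the hyperbolic plane.
For a unimodular lattice $Q$, possibly zero, consider two lattices with a marked vector:
\[
\mathrm{I}(Q)=\bigl(U\oplus Q,\ (1,-1,0)\bigr),\qquad
\mathrm{II}(Q)=\bigl(\langle-1\rangle\oplus\langle-1\rangle\oplus Q,\ (1,-1,0)\bigr).
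\]
In both, reflection in the marked vector exchanges the first two coordinates and fixes $Q$.

\begin{lem}
\label{lem: normal form}
The pair $(H_2(X;\Z),v)$ is isometric to
\begin{itemize}
\item[(a)] $\mathrm{I}(Q)$ with $Q$ even, if $X$ is spin;
\item[(b)] $\mathrm{II}(Q)$ with $Q$ even, if $S$ is characteristic;
\item[(c)] $\mathrm{I}(Q)$ or $\mathrm{II}(Q)$ with $Q$ diagonal, in all other cases.
\end{itemize}
\end{lem}

\begin{proof}
The vector $v$ is primitive, so $\Lambda=v^\perp$ has determinant $\pm2$.
The lattice $H_2(X;\Z)$ is obtained from $\Z v\oplus\Lambda$ by gluing along the unique isomorphism of discriminant groups.
Hence $\Lambda$ determines the pair.
For the two models, $\Lambda$ is $\langle2\rangle\oplus Q$ and $\langle-2\rangle\oplus Q$ respectively.
Also, $\Lambda$ is even exactly when $w_2(X)$ is $0$ or the reduction of $v$, that is, in cases (a) and (b).

If $\Lambda$ is negative-definite, so is $X$, and Donaldson's diagonalization theorem \cite{Don} gives $\Lambda\cong\langle-2\rangle\oplus k\langle-1\rangle$.
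If $\Lambda$ is positive-definite, replace a tubular neighborhood of $S$ by the disk bundle of Euler number $+2$, which also has boundary $\RP^3$.
The result is a closed simply-connected positive-definite manifold in which $\Lambda$ is the orthogonal complement of a class of square $2$.
Hence $\Lambda\cong\langle2\rangle\oplus k\langle1\rangle$.
In either situation $\Lambda$ is even only for $k=0$, and the lemma follows.

An indefinite lattice of determinant $\pm2$ is determined by its rank, signature and parity.
Indeed, these data determine the discriminant form on $\Z/2$ and hence the genus \cite[Sections~1.9 and~1.16]{Nik}, and the genus has a single class \cite[Chapter~15, Corollary~22]{CS}.
So if $\Lambda$ is indefinite, it suffices to match these invariants.
In case (c), take $\mathrm{I}(Q)$ with $Q$ diagonal of type $(b_+(X)-1,\,b_-(X)-1)$.
In case (a), take $Q$ even of this type.
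In case (b), take $Q$ even of type $(b_+(X),\,b_-(X)-2)$.
These even lattices exist because their signatures are divisible by 8.
\end{proof}

By Rokhlin's theorem and \eqref{eq: KM}, we have $\sigma(Q)\in16\Z$ in cases (a) and (b).
In these cases $|\sigma(X)|\leq2$ is equivalent to $\sigma(Q)=0$.

We shall construct involutions on model manifolds and transfer them to $X$ as follows.

\begin{lem}
\label{lem: transfer}
Let $X_0$ be a closed oriented simply-connected topological 4-manifold with vanishing Kirby--Siebenmann invariant.
Suppose that an involution $\iota_0$ of $X_0$ acts on homology as the reflection in $v_0$, where $(H_2(X_0;\Z),v_0)\cong(H_2(X;\Z),v)$.
Then $T_S$ is topologically isotopic to an involution conjugate to $\iota_0$.
\end{lem}

\begin{proof}
By Freedman's theorem \cite{Fre,FQ}, the isometry is induced by a homeomorphism.
Homeomorphisms of $X$ with the same action on $H_2$ are isotopic \cite{Per,Qui,GGHKP}.
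\end{proof}

\subsection{Smooth involutions}

Let $R_t$ be the circle action on $S^2\times S^2$ rotating the first factor, and set $\rho=R_\pi$.
The involution $\rho$, and the involution $\mathrm{diag}(1,1,-1)$ of $\pm\CP^2$, are homologically trivial and have non-empty fixed surface.
Any two involutions with non-empty fixed surface admit an equivariant connected sum at points of those surfaces.

\begin{proof}[Proof of Theorem~\ref{theo: sharp}]
Let (ii$'$) be condition (ii) with the added requirement that the fixed surface be non-empty.

(i)$\Rightarrow$(ii$'$).
By Lemma~\ref{lem: normal form}, we may take $Q$ to be diagonal or a sum of copies of $U$.
Exchanging the factors of $S^2\times S^2$ realizes the reflection of $\mathrm{I}(0)$.
To realize that of $\mathrm{II}(0)$, rotate $S^4$ through $\pi$ about a 2-sphere and attach two copies of $-\CP^2$ at a free orbit.
Both involutions have non-empty fixed surface.
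Equivariant connected sums with the homologically trivial involutions above realize $\mathrm{I}(Q)$ and $\mathrm{II}(Q)$ on smooth manifolds.
Now apply Lemma~\ref{lem: transfer}.

(ii$'$)$\Rightarrow$(iii).
Let $X_0$ denote $X$ with the smooth structure in (ii$'$), and set $X_n=X\#nS^2\times S^2$.
By Wall's theorems \cite{Wall1,Wall2}, for large $n$ every isometry between the intersection forms of $X_0\#nS^2\times S^2$ and $X_n$ is induced by a diffeomorphism.
Taking connected sums with $\rho$, we obtain a smooth involution $\iota$ of some $X_n$ with non-empty fixed surface and $\iota_*=(T_S)_*$.

A mapping class of $X_n$ is stabilized by choosing a representative that is the identity on a ball and extending it by the identity over $S^2\times S^2$.
This operation is well defined \cite[Theorem~5.3]{AKMR}.
Two mapping classes with the same action on homology agree after sufficiently many stabilizations \cite{Kre,Qui,GGHKP}.
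The stabilization of $[T_S]$ is $[T_S]$, so it remains to see that the stabilization of $[\iota]$ is $[\iota\#\rho]$.

On the ball used for the connected sum, $\iota$ is a linear rotation through $\pi$.
Choose an isotopy of $X_n$, supported near this ball, that rotates the ball through $-t$ for $0\leq t\leq\pi$.
It extends over the new summand by $R_{-t}$.
Composing with $\iota\#\rho$, we deform this involution to a diffeomorphism that is the identity on the new summand and represents the stabilization of $[\iota]$.

(iii)$\Rightarrow$(i).
Condition (i) is unchanged by stabilization, so this follows from Theorem~\ref{theo: obstruction}.

Thus (i), (ii$'$) and (iii) are equivalent, and they imply (ii).
Finally, suppose that (ii) holds and (i) fails.
Then $\Sign(T_S)=\sigma(X)+2\neq0$, so the fixed surface is non-empty by \eqref{eq: signature}.
Hence (ii$'$) holds, a contradiction.
\end{proof}

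\section{Proof of Theorem~\ref{theo: top}}
\label{sec: top}

It remains to treat cases (a) and (b) of Lemma~\ref{lem: normal form} with $\sigma(Q)\neq0$.
Below, $E_8$ denotes the positive-definite lattice.

\subsection{The spin case}

We use the following special case of a theorem of Conway, Orson and Pencovitch, which builds on work of Lee and Wilczy\'nski.
Let $N$ be the complement of an open ball in $\CP^2$.

\begin{theo}[{\cite[Theorem~1.1]{COP}}]
\label{theo: COP}
Let $K\subset\del N$ be a knot with determinant $1$ and signature $0$.
Then $K$ bounds a locally flat disk $D\subset N$ that represents twice a generator of $H_2(N,\del N)$ and has $\pi_1(N\setminus D)=\Z/2$.
\end{theo}

Indeed, this class $x$ is not characteristic, so the only remaining condition in their theorem is
$b_2(N)\geq\max\{|\sigma(N)|,\ |\sigma(N)-\frac12x^2+\sigma(K)|\}$, and both sides equal 1.

\begin{lem}
\label{lem: cap}
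For $K$ as above, the double branched cover $\Sigma_2(K)$ bounds a compact simply-connected 4-manifold $W$ with intersection form $U$.
The covering involution extends to a locally linear involution of $W$ that exchanges the two standard generators of $U$.
\end{lem}

\begin{proof}
Let $W$ be the double cover of $N$ branched along $D$.
It is simply-connected, $\chi(W)=3$, and its boundary is a homology sphere.
So its form is unimodular of rank 2.

Close up $D$ by a Seifert surface pushed into the missing ball.
By \eqref{eq: signature}, the double cover of $\CP^2$ branched along the resulting surface has signature $2-4/2=0$.
The part lying over the ball has signature $\pm\sigma(K)=0$.
Hence $\sigma(W)=0$.

The invariant sublattice of $H_2(W)$ has rank $b_2(N)=1$.
It contains the transfer of a generator of $H_2(N)$, which has square 2.
This excludes the form $\langle1\rangle\oplus\langle-1\rangle$, all of whose isometries are diagonal.
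So the form is $U$, and among its four isometries only the exchange has such an invariant sublattice.
\end{proof}

\begin{prop}
\label{prop: spin model}
For every $k\geq1$, $l\geq k$ and either sign, put $Q=2k(\pm E_8)\oplus lU$.
Then the reflection of $\mathrm{I}(Q)$ is induced by a locally linear involution of a closed simply-connected 4-manifold.
\end{prop}

\begin{proof}
For $q=5,7$, let $P_q$ be the plumbing of $(-2)$-spheres along the tree with three legs of lengths $1$, $2$ and $q-1$.
The intersection forms of $P_5$ and $P_7$ are $-E_8$ and $-E_8\oplus U$.
Each $P_q$ carries the standard circle action fixing the central sphere.
The element $-1\in S^1$ is a homologically trivial smooth involution.

The boundary is a Seifert homology sphere with multiplicities $2,3,q$ and Euler number
\[
-2+\frac12+\frac23+\frac{q-1}{q}.
\]
This equals $-1/30$ for $q=5$ and $+1/42$ for $q=7$.
Hence $\del P_5=\Sigma(2,3,5)$ and $\del P_7=-\Sigma(2,3,7)$.
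On $\Sigma(2,3,q)\subset\{x^2+y^3+z^q=0\}$, the element $-1$ acts by $x\mapsto-x$.
It is thus the covering involution over the torus knot $T(3,q)$.
Both $T(3,5)$ and $T(3,7)$ have determinant $1$ and signature $-8$.

Let $P$ be the equivariant boundary connected sum of $k$ copies of $P_5$ and $k$ copies of $P_7$, taken at fixed points.
Reverse its orientation if the positive sign is wanted.
Then $P$ has form $2k(\pm E_8)\oplus kU$ and a homologically trivial involution.
Moreover, $-\del P$ is equivariantly $\Sigma_2(K)$, where $K$ is, up to mirror image, a sum of $k$ copies of $T(3,5)\#(-T(3,7))$.
This knot has determinant $1$ and signature $0$.
Glue $P$ to the manifold $W$ of Lemma~\ref{lem: cap}, and take the equivariant connected sum with $l-k$ copies of $(S^2\times S^2,\rho)$.
\end{proof}

\subsection{The characteristic case}

Here we adapt the method of Edmonds \cite{Ed87} for actions of odd prime order: attach equivariant handles, then cap off at the cost of one point where the action need not be locally linear.

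\begin{prop}
\label{prop: wild model}
Every non-zero even unimodular lattice $Q$ is the intersection form of a closed simply-connected topological 4-manifold $Z$ with a homologically trivial involution.
\end{prop}

\begin{proof}
The rank $n$ of $Q$ is even.
Over $\Z/2$, the $n\times n$ matrix with zeros on the diagonal and ones elsewhere defines a non-degenerate alternating form, which is therefore isomorphic to $Q/2Q$.
Since $\mathrm{GL}_n(\Z)\to\mathrm{GL}_n(\Z/2)$ is onto, $Q$ has a Gram matrix $(a_{ij})$ with $a_{ii}$ even and $a_{ij}$ odd for $i\neq j$.

Let $-\id$ act on $B^4\subset\mathbb{C}^2$, and take $n$ Hopf fibers in $S^3$, with pairwise linking numbers 1.
Passing the image of one component through that of another in $\RP^3$ changes their linking number in $S^3$ by $\pm2$.
We thus obtain an invariant link with linking numbers $a_{ij}$, each component of which is equivariantly isotopic to a Hopf fiber.
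For any even framing of such a component, the involution of its neighborhood $S^1\times D^2$ is $(z,w)\mapsto(-z,-w)$.
Hence it extends by $-\id$ over 2-handles attached with framings $a_{ii}$.
The resulting manifold $P$ has form $Q$.
The involution preserves each oriented core, so it is homologically trivial.
It is free on the homology sphere $\Sigma=\del P$.

Let $Y$ be the quotient of $\Sigma$.
The subgroup $\pi_1(\Sigma)\subset\pi_1(Y)$ is perfect, with quotient $\Z/2$.
The plus construction \cite[Theorem~11.1A]{FQ} gives a manifold with fundamental group $\Z/2$ that is $\Z[\Z/2]$-homology equivalent to $Y\times[0,1]$ relative to the boundary.
Its universal cover $C$ is a simply-connected homology cobordism from $\Sigma$ to itself, with a free involution extending the given one at both ends.
As in the proof of \cite[Corollary~9.3C]{FQ}, the one-point compactification $\Delta$ of $C\cup C\cup\cdots$ is a contractible manifold bounded by $\Sigma$.
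The involution extends to $\Delta$, and we set $Z=P\cup\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: top}]
If condition (i) of Theorem~\ref{theo: sharp} holds, Section~\ref{sec: sharp} gives a locally linear involution topologically isotopic to $T_S$.

Suppose that $X$ is spin with $|\sigma(X)|=16k>0$.
Furuta's inequality \cite{Fur} gives $\min b_\pm(X)\geq2k+1$.
So the lattice in Lemma~\ref{lem: normal form}(a) is $Q=2k(\pm E_8)\oplus lU$ with $l\geq2k$.
The manifold of Proposition~\ref{prop: spin model} is spin with signature divisible by 16, so its Kirby--Siebenmann invariant vanishes.
Lemma~\ref{lem: transfer} gives the required locally linear involution.

Finally, suppose that $S$ is characteristic and $|\sigma(X)|>2$.
Take $Z$ from Proposition~\ref{prop: wild model} for the lattice $Q$ of Lemma~\ref{lem: normal form}(b).
Its Kirby--Siebenmann invariant vanishes for the same reason.
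Attaching two copies of $-\CP^2$ at a free orbit realizes the reflection of $\mathrm{II}(Q)$, and Lemma~\ref{lem: transfer} applies again.
In this case no locally linear involution is homotopic to $T_S$, by Theorem~\ref{theo: obstruction}.
\end{proof}

\section{Proof of Theorem~\ref{theo: finite order}}
\label{sec: finite order}

\begin{proof}[Proof of Theorem~\ref{theo: finite order}]
By Theorem~\ref{theo: Konno}, we may assume that $v=[S]$ is characteristic.
Suppose that a diffeomorphism $g$ of finite order is homotopic to $T_S$.
Passing to an odd power, we may assume that its order $m$ is a power of 2.
By Theorem~\ref{theo: obstruction}, $m\geq4$.
Fix a $g$-invariant metric.

The involution $h=g^{m/2}$ is homologically trivial, so $\chi(\Fix(h))=b_2(X)+2$.
By Smith's inequality, the total mod 2 Betti number of $\Fix(h)$ is at most $b_2(X)+2$.
Hence $\Fix(h)$ consists of spheres $F_1,\dots,F_k$ and $n$ isolated points, with $2k+n=b_2(X)+2$.
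By \eqref{eq: Arnold}, $\sum_i[F_i]\equiv v\not\equiv0$ mod 2.
Thus $k\geq1$, and Lemma~\ref{lem: relation} shows that every $[F_i]$ is non-zero.
A homologically essential sphere of non-negative square forces the Seiberg--Witten invariants to vanish when $b_+>1$ \cite{FS}.
Therefore $[F_i]^2<0$ for all $i$.

The Lefschetz number of $g$ on $\Fix(h)$ equals
\[
\chi(\Fix(g))=L(g)=\chi(\Fix(h))-2.
\]
So $g$ preserves each $F_i$ and moves at most two of the isolated points.
Since $g_*[F_i]=\pm[F_i]$, the class $[F_i]$ is orthogonal to $v$ or is a multiple of $v$.
In both cases $[F_i]^2$ is even.
By \eqref{eq: signature}, $\sigma(X)=\sum_i[F_i]^2\leq-2k$, whence
\[
n\geq b_2(X)+2+\sigma(X)=2b_+(X)+2>2.
\]
Thus $g$ fixes an isolated point $x$ of $\Fix(h)$.

Next we show that $g$ fixes a point $y\in F_1$.
Otherwise $g$ reverses the orientation of $F_1$, and so acts anti-linearly on its normal line bundle.
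This bundle has even degree, so it is $\mu^{\otimes2}$ for some line bundle $\mu$.
Since $F_1$ is simply-connected, the action lifts to an anti-linear automorphism $\beta$ of $\mu$.
Then $\beta^{m/2}$ is linear, covers the identity, and induces $-1$ on $\mu^{\otimes2}$.
So it is multiplication by $\pm i$.
This is impossible, since it commutes with the anti-linear map $\beta$.

Let $\mathfrak{s}$ be the spin$^c$ structure with $c_1(\mathfrak{s})$ dual to $v$.
Since $g^*\mathfrak{s}\cong\bar{\mathfrak{s}}$, the map $g$ lifts to an anti-linear isometry $\gamma$ of the spinor bundle, compatible with Clifford multiplication.
Then $\gamma^m$ is multiplication by $e^{i\theta}$ for a function $\theta:X\to\R$.
As $\gamma^m$ commutes with $\gamma$, the function $\theta\circ g+\theta$ is constant.
In particular $\theta(x)=\theta(y)$.

At a fixed point of $g$ with rotation angles $2\pi a/m$ and $2\pi b/m$, write $\gamma=\hat gJ$.
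Here $\hat g\in\mathrm{Spin}(4)$ lifts $dg$, and $J$ is an anti-linear isometry commuting with Clifford multiplication, so that $J^2=-1$.
Since $4$ divides $m$, we get $\gamma^m=\hat g^m=(-1)^{a+b}$ at this point.
At $x$, both $a$ and $b$ are odd.
At $y$, exactly one of them is odd.
This contradicts $\theta(x)=\theta(y)$.
\end{proof}

\begin{ex}
Let $Z$ be a simply-connected spin complex surface with $\sigma(Z)\neq0$, and let $X=Z\#2(-\CP^2)$ be its blow-up at two points.
Then $b_+(X)>1$ and $X$ has a non-zero Seiberg--Witten invariant.
Let $S$ be the sphere obtained by tubing the two exceptional spheres together.
The twist $T_S$ is topologically isotopic to an involution.
It is homotopic neither to a locally linear involution nor to a diffeomorphism of finite order.
\end{ex}

\section{Additional remarks}
\label{sec: remarks}

\subsection{Representatives of higher order}

The one part of Theorem~\ref{theo: Konno} that we have not extended in full is the exclusion of all finite orders.

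\begin{ques}
Let $S$ be a characteristic $(\pm2)$-sphere in a closed oriented smooth 4-manifold $X$ with $|\sigma(X)|>2$.
Can $T_S$ be homotopic to a diffeomorphism of finite order?
\end{ques}

By Theorem~\ref{theo: obstruction}, the order would be divisible by 4.
In the spin case one concludes by obstructing the homologically trivial involution that arises as a power.
That step is unavailable here, since non-spin manifolds of any signature admit such involutions.
The answer has no effect on the realization problem for the group generated by $[T_S]$.

\subsection{A fixed smooth structure}

Theorem~\ref{theo: sharp} shows that, among simply-connected manifolds, no condition depending only on the pair $(H_2(X;\Z),[S])$ obstructs more Dehn twists than Theorem~\ref{theo: obstruction} does.
It does not assert that a twist satisfying (i) is realizable for the given smooth structure without stabilization.
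Any further obstruction must disappear after connected sum with sufficiently many copies of $S^2\times S^2$.

\end{document}
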